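\documentclass[a4paper,10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathbb T}
\newcommand{\An}{\mathbb A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\ua}{\underline a}
\newcommand{\one}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mir}{\mathit{Mir}}

\begin{document}

\title{Toric mirror symmetry for logarithmic Frobenius manifolds:\\ a short proof}
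\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Reichelt and Sevenheck that the big
quantum cohomology of a weak Fano toric manifold and its Landau-Ginzburg model
define isomorphic Frobenius manifolds with logarithmic poles. The Brieskorn
lattice is computed from a monomial basis, its Birkhoff problem is solved by
inverting a finite matrix, and its pairing is identified by a uniqueness
argument. We assume neither a mirror theorem, nor the convergence of the quantum
product, nor an unfolding theorem. The only input that is not textbook material
is the general localization formula for shift operators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective toric variety with nef anticanonical class. Two
differential systems are attached to $X$. The A-side is the quantum
$\mathcal D$-module, built from genus zero Gromov-Witten invariants. The B-side
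is the Gau\ss-Manin system of a family of Laurent polynomials, the
Landau-Ginzburg model. Both extend with logarithmic poles over the large radius
limit point. Reichelt and Sevenheck proved that these extensions are isomorphic,
together with their pairings and their lattices at $z=0$ and $z=\infty$, and
that the isomorphism comes from a unique isomorphism of analytic germs of
logarithmic Frobenius manifolds (\cite[proposition 4.10 and theorem 4.11]{RS}).
The purpose of this paper is to prove that result, including the existence of
all objects in its statement, by simpler means.

The proof in \cite{RS} starts from a global study of hypergeometric
$\mathcal D$-modules. It uses Fourier-Laplace transformation, the rank theorems
of Adolphson and Kouchnirenko, filtered holonomic duality through Euler-Koszul
complexes, nearby cycles, and a Lefschetz decomposition. It then invokes
Givental's mirror theorem \cite{Giv}, Iritani's convergence theorem \cite{Iri07}
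and Reichelt's unfolding theorem \cite{Rei}. The method was carried over to
orbifolds in \cite{MR}, and an analytic comparison away from the boundary is in
\cite{Iri09}. A second route, which applies in greater generality, is due to
Iritani \cite{Iri17a,Iri17b} and to Coates, Corti, Iritani and Tseng
\cite{CCIT}. There a formal isomorphism for the big equivariant theory comes
either from a mirror theorem or from flows of shift operators on an infinite
dimensional space. In \cite{CCIT} the pairings are then compared by stationary
phase expansions, and convergence is obtained from Gevrey estimates. A further
construction of the B-side, by regularized integrals, is given in \cite{CMW}.

We avoid these tools for two reasons. First, near the limit point the B-side is
rigid. It has only one extension to $z=\infty$ of the required kind and, up to a
constant, at most one flat pairing. So no duality theory is needed to construct
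or to recognize the pairing. Secondly, in the weak Fano case the shift operators
of the toric divisors act on the $J$-function as commuting vector fields on a
finite dimensional torus. The dual $1$-forms can be integrated monomial by
monomial, and their primitives are the summands $w_1,\ldots,w_m$ of the
Landau-Ginzburg potential. The hypergeometric equations for $J$ follow at once.

The paper is organized as follows. In section \ref{sec:B} we identify the
Brieskorn lattice with a hypergeometric module (proposition \ref{prop:GM}) and
show that its logarithmic extension is free (theorem \ref{theo:free}). Section
\ref{sec:rigid} solves the Birkhoff problem and proves the two rigidity
statements (propositions \ref{prop:Birkhoff} and \ref{prop:pairing}). In section
\ref{sec:A} we derive the mirror map, compare the two connections (proposition
\ref{prop:iso}) and prove the main result (theorem \ref{theo:main}). A reader
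who takes Givental's theorem for granted, as is done in \cite{RS}, can omit
subsection \ref{subsec:shift}.

Several ideas come from earlier work. The period map of section \ref{sec:B} is
Givental's $I$-function, used much as in \cite{CCIT}, and the symbol argument in
theorem \ref{theo:free} is a variant of the one in \cite{RS}. The construction
of good bases by Birkhoff factorization goes back to \cite{Gue,CG}; for their
uniqueness see also \cite{HYZZ}. Uniqueness of the pairing was observed for
weighted projective spaces in \cite{DS}. The idea of deducing the mirror theorem
from shift operators is Iritani's \cite{Iri17a}, and subsection
\ref{subsec:shift} is a finite dimensional shortcut through his argument.
Gonz\'alez and Iritani showed that the Seidel elements of $X$ are divisor classes
which determine the mirror map \cite{GI12}. Their duality with the forms $dw_i$
appears, in the setting of disc counting, in \cite{GI17}; see also \cite{CLLT}.
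Finally, lemma \ref{lem:CK} is the reconstruction argument of \cite{KM,HM,Rei},
reduced to the case we need.

The paper \cite{RS} also contains results on the whole locus of non-degenerate
Laurent polynomials and an application to non-commutative Hodge structures. They
are not part of the mirror theorem, and we do not reprove them.

\section{Brieskorn lattices and hypergeometric modules}
\label{sec:B}

In this section we describe the Brieskorn lattice of the Landau-Ginzburg model
by generators and relations, and show that this presentation defines a vector
bundle near the large radius limit point.

\subsection{The Landau-Ginzburg model}

Let $\Sigma$ be the fan of $X$, and let $\ua_1,\ldots,\ua_m\in N=\Z^n$ be the
primitive generators of its rays, $\ua_i=(a_{1i},\ldots,a_{ni})$. The lattice
$\LL\subset\Z^m$ of relations among them is identified with $H_2(X,\Z)$ in such
a way that the toric divisors satisfy $D_i(l)=l_i$. By assumption
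$\rho=\sum_iD_i$ is nef. As in \cite{RS}, we fix a basis $p_1,\ldots,p_r$ of
$H^2(X,\Z)$ consisting of nef classes such that $\rho=\sum_a\rho_ap_a$ with
$\rho_a\geq0$, and we write $D_i=\sum_am_{ia}p_a$. The ring $H=H^*(X,\C)$ is
graded by half the usual degree. We use two facts from toric geometry (see
\cite{Ful}):
\begin{gather}
H=\C[p_1,\ldots,p_r]\Big/\Big(\prod_{i\in\Gamma}D_i\;:\;
(\ua_i)_{i\in\Gamma}\text{ do not span a cone of }\Sigma\Big),\label{eq:SR}\\
\text{if }l\in\LL\text{ and the }\ua_i\text{ with }l_i<0
\text{ lie in one cone of }\Sigma,\text{ then }l
\text{ is non-negative on nef classes.}\label{eq:nef}
\end{gather}
The second one holds because, for any maximal cone $\sigma$, a nef class is a
non-negative combination of the $D_i$ with $\ua_i\notin\sigma$. Choose
homogeneous polynomials $T_0,\ldots,T_{\mu-1}$ in $p_1,\ldots,p_r$ which form a
basis of $H$, with $T_0=1$ and $T_a=p_a$ for $1\le a\le r$. Put $n_j=\deg T_j$,
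and define $\cV\in\End(H)$ by $\cV T_j=n_jT_j$.

The Landau-Ginzburg model of $X$ is the function $W=w_1+\ldots+w_m$ on the fibres
of
\[
S_1=(\C^*)^m\longrightarrow S_2=(\C^*)^r,\qquad q_a=\prod_iw_i^{m_{ia}}.
\]
For $l\in\LL$ we put $q^l=\prod_aq_a^{p_a(l)}$, so that $q^l=w^l$. The Brieskorn
lattice is the module of global algebraic forms
\[
G_0=\Omega^n_{S_1/S_2}[z]\big/(zd+dW\wedge)\,\Omega^{n-1}_{S_1/S_2}[z].
\]
The vector fields $\sum_ia_{ki}w_i\partial_{w_i}$, $k=1,\ldots,n$, are a frame of
the relative tangent bundle. Let $\omega$ be the dual volume form. Sending
$f\omega$ to $fe^{W/z}$ gives
\begin{equation}\label{eq:G0}
G_0=F\Big/\sum_k\zeta_kF,\qquad F=\C[w^\pm,z]\,e^{W/z},\qquad
\zeta_k=\sum_ia_{ki}\,zw_i\partial_{w_i}.
\end{equation}
Put $\vartheta_a=zq_a\partial_{q_a}$ and $\theta_i=\sum_am_{ia}\vartheta_a$. For
the Gau\ss-Manin connection on $G_0$, the derivatives along $\theta_i$ and
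$z^2\partial_z$ are induced by the operators $zw_i\partial_{w_i}$ and
$z^2\partial_z$ on $F$.

\begin{definition}\label{def:G}
Let $R=\C[q,z]\langle\vartheta_1,\ldots,\vartheta_r\rangle$, graded by
$\deg z=\deg\vartheta_a=1$ and $\deg q_a=\rho_a$. For $c\in\N^m$, and for
$l\in\LL$ with positive and negative parts $l^\pm\in\N^m$, consider the
homogeneous operators
\[
[\theta]_c=\prod_i\prod_{\nu=0}^{c_i-1}(\theta_i-\nu z),\qquad
\Box_l=\prod_{a:\,p_a(l)<0}q_a^{-p_a(l)}\cdot
\big([\theta]_{l^+}-q^l[\theta]_{l^-}\big).
\]
Put $G=R/\sum_lR\,\Box_l$, and denote the class of $1$ by $\omega$. The
connection $\nabla$ on $G$ is given by $\nabla_{\vartheta_a}s=\vartheta_as$ and,
for homogeneous $s$, by
$\nabla_{z^2\partial_z}s=(z\deg s-\sum_a\rho_a\vartheta_a)s$.
\end{definition}

This is the logarithmic module of \cite[definition 3.6]{RS}. If $c,c'\in\N^m$ and
$l=c-c'\in\LL$, then the rule $\theta_iq^l=q^l(\theta_i+l_iz)$ gives
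\begin{equation}\label{eq:binomial}
[\theta]_c-q^l[\theta]_{c'}=
\prod_i\prod_{\nu=l_i^+}^{c_i-1}(\theta_i-\nu z)\cdot
\big([\theta]_{l^+}-q^l[\theta]_{l^-}\big).
\end{equation}

\begin{proposition}\label{prop:GM}
There is an isomorphism $G[q_1^{-1},\ldots,q_r^{-1}]\cong G_0$ of modules with
connection which sends $\omega$ to $\omega$.
\end{proposition}

\begin{proof}
Let $\widetilde R$ be the ring of operators on $F$ generated by $\C[q^\pm,z]$ and
the $\widetilde\theta_i=zw_i\partial_{w_i}$. The operators
$[\widetilde\theta]_c=w^c(z\partial_w)^c$, $c\in\N^m$, are a basis of
$\widetilde R$ as a left $\C[q^\pm,z]$-module, and they send $e^{W/z}$ to
$w^ce^{W/z}$. Since $\Sigma$ is smooth and complete, every class in $\Z^m/\LL=N$
has a representative $c\in\N^m$. The elements $w^ce^{W/z}$, one for each class,
are a $\C[q^\pm,z]$-basis of $F$. Hence $F=\widetilde Re^{W/z}$, and the
annihilator of $e^{W/z}$ is spanned by the operators
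$[\widetilde\theta]_c-q^{c-c'}[\widetilde\theta]_{c'}$ with $c-c'\in\LL$.

The $\zeta_k$ are central in $\widetilde R$, and
$\widetilde\theta_i\mapsto\theta_i$ identifies
$\widetilde R/(\zeta_1,\ldots,\zeta_n)$ with $R[q_1^{-1},\ldots,q_r^{-1}]$. The
isomorphism now follows from \eqref{eq:G0} and \eqref{eq:binomial}. It respects
$z^2\partial_z$ because $z\partial_z+\sum_iw_i\partial_{w_i}$ kills $e^{W/z}$ and
therefore acts on $F$ by the degree.
\end{proof}

\subsection{Periods and the logarithmic extension}

Define rational functions $\gamma_k(D)$ of $D$ and $z$, for $k\in\Z$, by
$\gamma_0=1$ and $(D+kz)\gamma_k=\gamma_{k-1}$. For $c\in\Z^m$ put
$I_c=\prod_i\gamma_{c_i}(D_i)\in H[z^\pm]$. Givental's $I$-function is
\[
I=q^{p/z}\sum_{l\in\LL}q^lI_l,\qquad
q^{p/z}=\exp\Big(\sum_ap_a\log q_a/z\Big).
\]
We write $(q)$ for the ideal $(q_1,\ldots,q_r)$, $\An$ for the annulus
$\frac12\leq|z|\leq2$, and $\Delta$ for a polydisc around $0\in\C^r$, which will
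be shrunk when necessary. Let $Z$ be the divisor $q_1\cdots q_r=0$.

\begin{lemma}\label{lem:I}
\begin{enumerate}
\item The series $q^{-p/z}I$ is homogeneous of degree $0$ and lies in
$1+z^{-1}(q)H[z^{-1}][[q]]$.
\item It converges uniformly on $\An\times\Delta$.
\item We have $\Box_lI=0$ for all $l\in\LL$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item The coefficient $I_l$ has degree $-\rho(l)$ and is divisible by
$\prod_{l_i<0}D_i$. By \eqref{eq:SR} and \eqref{eq:nef}, $I_l\neq0$ implies
$p_a(l)\geq0$ for all $a$, and $\rho(l)\geq0$. If moreover $l\neq0$, then
$\rho(l)>0$ or some $l_i$ is negative. In both cases $I_l$ contains only negative
powers of $z$.
\item Fix a submultiplicative norm on $H$. As $D_i$ is nilpotent, there is
$C\geq1$ with $\|\gamma_k(D_i)\|\leq C^k/k!$ and $\|\gamma_{-k}(D_i)\|\leq C^kk!$
for $k\geq1$ and $z\in\An$. Let $I_l\ne0$ and $s=\sum_il_i^+$. Then
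$\sum_il_i^-\leq s$, so $\prod_il_i^-!\leq s!\leq m^s\prod_il_i^+!$ and
$\|I_l\|\leq(C^2m)^s$. Finally, $s$ is bounded by a constant multiple of
$\sum_ap_a(l)$.
\item Since $\theta_i$ multiplies $q^{p/z}q^d$ by $D_i+d_iz$, we have
$[\theta]_cI=q^{p/z}\sum_{d\in\LL}q^dI_{d-c}$. Shifting $d$ by $l$ gives
$[\theta]_{l^+}I=q^l[\theta]_{l^-}I$.\qedhere
\end{enumerate}
\end{proof}

We obtain a $\C[q,z]$-linear \emph{period map}
\[
\Pi:G\longrightarrow H[z^\pm][[q]],\qquad
\Pi(A\omega)=q^{-p/z}AI\quad(A\in R).
\]
It preserves degrees and satisfies $\Pi(\vartheta_as)=(\vartheta_a+p_a)\Pi(s)$.
In particular, for $\omega_j=T_j(\vartheta_1,\ldots,\vartheta_r)\,\omega$ we have
$\Pi(\omega_j)\equiv T_j$ modulo $(q)$.

\begin{theorem}\label{theo:free}
There is $f\in\C[q]$ with $f(0)\neq0$ such that $G[f^{-1}]$ is free over
$\C[q,f^{-1},z]$ with basis $\omega_0,\ldots,\omega_{\mu-1}$. If $X$ is Fano, one
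can take $f=1$. The period map induces an isomorphism $G/(q)G\cong H[z]$, under
which $\vartheta_a$ becomes the cup product with $p_a$.
\end{theorem}

\begin{proof}
The $\omega_j$ are linearly independent because their periods are. All assertions
follow once we show that they generate.

Suppose that $(\ua_i)_{i\in\Gamma}$ do not span a cone, and let
$\one_\Gamma\in\N^m$ be the indicator vector of $\Gamma$. Write
$\sum_{i\in\Gamma}\ua_i=\sum_ic_i\ua_i$ with $c\in\N^m$ supported on the rays of
one cone. Then $l=\one_\Gamma-c$ is a non-zero relation to which \eqref{eq:nef}
applies. So $q^l\in(q)$ and $\rho(l)\geq0$, with $\rho(l)>0$ if $X$ is Fano. By
\eqref{eq:binomial}, the operator $\prod_{i\in\Gamma}\theta_i-q^l[\theta]_c$
kills $\omega$. Filter $R$ and $G$ by the order in $\vartheta$, and write $p_a$
for the symbol of $\vartheta_a$. The symbol of this operator is
\[
\prod_{i\in\Gamma}D_i\quad\text{if }\rho(l)>0,\qquad\qquad
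\prod_{i\in\Gamma}D_i-q^l\prod_iD_i^{c_i}\quad\text{if }\rho(l)=0.
\]
Let $B$ be the quotient of $\C[q][p]$ by these symbols, graded by the degree in
$p$. Then $\mathrm{gr}\,G$ is a quotient of $B[z]$, and $B/(q)B=H$ by
\eqref{eq:SR}. Apply Nakayama's lemma to the finite $\C[q]$-modules
$B_0,\ldots,B_{n+1}$. After inverting some $f$ with $f(0)\ne0$, each of them is
generated by the $T_j$ of its degree. In particular $B_{n+1}$ becomes zero, and
hence so do all higher $B_k$. Thus the $T_j$ generate $B[f^{-1}]$, and the
$\omega_j$ generate $G[f^{-1}]$. In the Fano case $B=H[q]$, and nothing has to be
inverted.
\end{proof}

\section{Good bases and flat pairings}
\label{sec:rigid}

By theorem \ref{theo:free}, $G$ defines a holomorphic vector bundle $\cG$ on
$\C_z\times\Delta$, whose restriction to $q=0$ is $\cO_{\C_z}\otimes H$. In this
section we show that this restriction controls both the extension of $\cG$ to
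$z=\infty$ and its flat pairings.

\subsection{The Birkhoff problem}

Call a frame $s=(s_j)$ of $\cG$ \emph{normalized} if $s_j$ restricts to $T_j$ at
$q=0$. Its period matrix $Y_s$, defined by $Y_sT_j=\Pi(s_j)$, is an
$\End(H)$-valued function on $\An\times\Delta$. If $\Theta_a$ is the matrix of
$\nabla_{\vartheta_a}$ in this frame, then $\Theta_a|_{q=0}=p_a$, and $Y=Y_s$
solves
\begin{equation}\label{eq:Y}
(\vartheta_a+p_a)Y=Y\Theta_a\quad(a=1,\ldots,r),\qquad Y|_{q=0}=\id.
\end{equation}

\begin{lemma}\label{lem:recursion}
\begin{enumerate}
\item The system \eqref{eq:Y} has only one formal solution
$Y=\sum_{k\in\N^r}Y_k(z)q^k$. If all $\Theta_a$ have degree at most one in $z$,
then it contains no positive powers of $z$.
\item The $I$-function is the only element of $q^{p/z}(1+(q)H[z^\pm][[q]])$ killed
by all $\Box_l$.
\end{enumerate}
\end{lemma}

\begin{proof}
\begin{enumerate}
\item For $k\neq0$ choose $a$ with $k_a\neq0$. The coefficient of $q^k$ in
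\eqref{eq:Y} is
\[
(k_az+\mathrm{ad}\,p_a)\,Y_k=\sum_{k'\leq k,\;k'\neq k}Y_{k'}\,\Theta_{a,k-k'}.
\]
Since $\mathrm{ad}\,p_a$ is nilpotent, the operator on the left has an inverse,
which is a polynomial in $z^{-1}$ without constant term. Both claims follow by
induction.
\item Another such element defines another period map, whose matrix in the frame
$(\omega_j)$ solves the same system \eqref{eq:Y}. So the two matrices agree. Now
apply them to $T_0$.\qedhere
\end{enumerate}
\end{proof}

\begin{proposition}\label{prop:Birkhoff}
\begin{enumerate}
\item There is a normalized frame $(v_j)$ of $\cG$ with $v_0=\omega$ and
$Y_v=\id+O(z^{-1})$. In this frame
\begin{equation}\label{eq:conn}
\nabla=d+\frac1z\sum_aC_a\frac{dq_a}{q_a}
+\Big(\cV-\frac1z\sum_a\rho_aC_a\Big)\frac{dz}z,
\end{equation}
where the matrices $C_a$ are holomorphic on $\Delta$ and independent of $z$.
\item The bundle $\widehat\cG=\bigoplus_j\cO_{\PP^1\times\Delta}\,v_j$ is the only
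extension of $\cG$ to a family of trivial bundles on $\PP^1$ which restricts to
$\cO_{\PP^1}\otimes H$ at $q=0$ and on which $\nabla$ is logarithmic along
$z=\infty$ and $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
\begin{enumerate}
\item Let $Y$ be the period matrix of $(\omega_j)$, and let $U_k\subset H[z]$ be
the finite dimensional space of elements of degree at most $k$. Write
$[\;\cdot\;]_+$ for the part with non-negative powers of $z$. Since $Y$ preserves
degrees and $\deg q_a\geq0$, the rule $x\mapsto[Yx]_+$ defines a
$\C\{q\}$-linear endomorphism of $\C\{q\}\otimes U_k$. It is the identity at
$q=0$, hence invertible. So there is a unique $x_j\in\C\{q\}\otimes U_{n_j}$ with
$[Yx_j]_+=T_j$. By uniqueness $x_j$ is homogeneous of degree $n_j$, and $x_0=1$
by lemma \ref{lem:I}.

Write $x_j=\sum_ix_{ij}T_i$ and put $v_j=\sum_ix_{ij}\omega_i$. The entry
$x_{ij}$ has degree at most $n_j-n_i$ in $z$, so $\det(x_{ij})$ does not depend on
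$z$. As $(x_{ij})$ is the identity at $q=0$, the $v_j$ are a normalized frame over
$\C_z\times\Delta$ for small $\Delta$. The matrix
$C_a=Y_v^{-1}(\vartheta_a+p_a)Y_v$ of $\nabla_{\vartheta_a}$ is polynomial in $z$
and has no positive powers of $z$, so it is independent of $z$. The $dz$-term of
\eqref{eq:conn} follows from $\deg v_j=n_j$.
\item Any such extension has a global frame $s$ which is normalized. The
logarithmic pole at $z=\infty$ forces the matrices $\Theta_a$ to have degree at
most one in $z$. By lemma \ref{lem:recursion}, the base change $Y_v^{-1}Y_s$ has
no positive powers of $z$. It is also entire in $z$, hence independent of $z$. So
$s$ and $v$ span the same extension.\qedhere
\end{enumerate}
\end{proof}

\subsection{Uniqueness of the pairing}

Let $\iota(z,q)=(-z,q)$. In the next statement no condition is imposed along $Z$
or at $z=\infty$.

\begin{proposition}\label{prop:pairing}
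Let $P:\cG\otimes\iota^*\cG\to z^n\cO$ be a flat pairing, defined over
$\C_z\times(\Delta\setminus Z)$. Then there is a constant $c$ such that
\begin{equation}\label{eq:P}
P(s,t)=c\,z^n\int_X\Pi(s)(z)\cup\Pi(t)(-z).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that the period matrix of $(\omega_j)$ is invertible on
$\An\times\Delta$. For fixed $z\in\An$, the map $q^{p/z}\Pi$ is then a flat
trivialization of $\cG$ on the universal cover of $\Delta\setminus Z$. Hence
\[
P(s,t)=B_z\big(q^{p/z}\Pi(s)(z),\;q^{-p/z}\Pi(t)(-z)\big)
\]
for a linear form $B_z$ on $H\otimes H$. Since $P$ is single valued, $B_z$ is
invariant under the unipotent operator
$\exp\big(2\pi i(p_a\otimes1-1\otimes p_a)/z\big)$, so it vanishes on the image of
its logarithm. This means $B_z(p_a\alpha,\beta)=B_z(\alpha,p_a\beta)$. As the
$p_a$ generate $H$, we get $B_z(\alpha,\beta)=\varepsilon_z(\alpha\beta)$ for a
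linear form $\varepsilon_z$, and
$P(s,t)=\varepsilon_z\big(\Pi(s)(z)\,\Pi(t)(-z)\big)$.

In particular, $\varepsilon_z(T_j)$ is the constant term of the Laurent expansion
of $P(\omega_j,\omega)$ in $q$. This term is an entire function of $z$ divisible
by $z^n$. By flatness along $z\partial_z+\sum_a\rho_aq_a\partial_{q_a}$, it is
also a constant multiple of $z^{n_j}$. So it vanishes unless $n_j=n$, and
$\varepsilon_z=c\,z^n\int_X$.
\end{proof}

We call $P$ \emph{normalized} if $c=1$, that is, if $z^{-n}P$ is the Poincar\'e
pairing at $q=0$. Its existence will be part of proposition \ref{prop:iso}.

\section{Quantum cohomology and the mirror correspondence}
\label{sec:A}

We first fix the notation for the A-side, which at this stage consists of formal
power series. We then show that the $J$-function solves the hypergeometric
system. The comparison of connections, the convergence of the quantum product and
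the isomorphism of Frobenius manifolds follow from this.

\subsection{The quantum $\mathcal D$-module}

The following facts are standard, see \cite{CK,Pan}. Let $t_j$ be the coordinates
on $H$ given by the basis $(T_j)$, and $\partial_j=\partial/\partial t_j$. Put
$Q_a=e^{t_a}$ for $1\le a\le r$, with $\deg Q_a=\rho_a$, and write $t'$ for the
other coordinates. The matrices $K_j\in\End(H)[[Q,t']]$ of big quantum
multiplication by $T_j$ satisfy
\begin{equation}\label{eq:WDVV}
[K_i,K_j]=0,\qquad K_jT_0=T_j,\qquad\partial_iK_j=\partial_jK_i,\qquad
K_a(0)=p_a\quad(1\leq a\leq r).
\end{equation}
Together with the Poincar\'e metric, the unit $\partial_0$ and the Euler field
$\sum_j(1-n_j)t_j\partial_j+\sum_a\rho_a\partial_a$, they define a formal
Frobenius structure on the germ $V=(\C^\mu,0)$ with coordinates $(Q,t')$. The
small quantum $\mathcal D$-module $\cF$ is the trivial bundle with fibre $H$ over
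$\PP^1\times\{t'=0\}$. Its connection is \eqref{eq:conn} with $(q_a,C_a)$ replaced
by $(Q_a,K_a)$, and it carries the flat pairing $z^n\int_Xs(z)\,t(-z)$. This is
the dual Givental connection of \cite{RS}.

Define $M_d\in z^{-1}\End(H)[z^{-1}]$ by
$\int_X\beta\cup M_d\alpha=\langle\alpha,\beta/(z-\psi)\rangle_{0,2,d}$, and put
\[
M=Q^{p/z}\Big(\id+\sum_{d\neq0}Q^dM_d\Big),\qquad J=M(1),
\]
where $d$ runs over effective classes. Then $zQ_a\partial_{Q_a}M=MK_a|_{t'=0}$ and
$J=Q^{p/z}(1+O(z^{-2}))$.

\subsection{Shift operators and the mirror map}
\label{subsec:shift}

The torus $\T=N\otimes\C^*$ acts on $X$. Its equivariant cohomology $H_\T$ is an
algebra over the ring $\C[\lambda]$ of polynomials in $\lambda\in N\otimes\C$. The
equivariant classes $u_1,\ldots,u_m$ of the toric divisors are linearly
independent over $\C$ and generate $H_\T$ as a $\C$-algebra. The fixed points
correspond to the maximal cones $\sigma$. The restriction $u_j(\sigma)\in N^\vee$
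is zero if $\ua_j\notin\sigma$. The others are the tangent weights, and they form
the basis dual to the generators of $\sigma$. Restriction embeds $H_\T[z]$ into
$H_{loc}=\bigoplus_\sigma\C(\lambda,z)$.

Put $\tau=\sum_ju_j\log x_j$ and $Q_a=\prod_jx_j^{m_{ja}}$, so that $Q^d=x^d$.
Using equivariant invariants, we define as above
$M_\T=e^{\tau/z}(\id+\sum_{d\ne0}x^dM_{\T,d})$ and $J_\T=M_\T(1)$. Each $M_{\T,d}$
is the expansion at $z=\infty$ of an endomorphism of $H_{loc}$. Setting
$\lambda=0$ in these expansions gives back $M$ and $J$. The differential equation
for $M_\T$ implies
\begin{equation}\label{eq:dJ}
zx_j\partial_{x_j}J_\T=M_\T(u_j).
\end{equation}
For $k\in N$, the shift operator $\cS_k$ acts on
$e^{\tau/z}H_{loc}[[Q]]\otimes_{\C[Q]}\C[x^\pm]$ by
\[
(\cS_kf)_\sigma(\lambda,z)=
\prod_j\gamma_{-\langle u_j(\sigma),k\rangle}\big(u_j(\sigma)\big)\cdot
f_\sigma(\lambda-kz,z).
\]
The substitution applies also to $e^{\tau/z}$, which it multiplies by
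$\prod_jx_j^{-\langle u_j(\sigma),k\rangle}$. Clearly $\cS_k$ commutes with $z$ and
with differential operators in $x$ whose coefficients do not involve $\lambda$.
From $\gamma_{b+b'}(D)=\gamma_b(D)\gamma_{b'}(D+bz)$ we get
$\cS_k\cS_{k'}=\cS_{k+k'}$.

Let $\cE_i\to\PP^1$ be the $X$-bundle obtained by dividing
$X\times(\C^2\setminus0)$ by the action $s\cdot(x,y)=(s^{\ua_i}x,s^{-1}y)$ of
$\C^*$. The divisor $D_j$ sweeps out a divisor $\widehat D_j\subset\cE_i$. A point
of $D_i$ defines a section, whose class $\beta_i$ satisfies
$\widehat D_j\cdot\beta_i=-\delta_{ij}$. The group $\T\times\C^*$ acts on $\cE_i$,
the second factor scaling the second coordinate of $\C^2$. Let $X_0$ and
$X_\infty$ be the fibres over $[1:0]$ and $[0:1]$. The actions on these two copies
of $X$ differ by an automorphism of $\T\times\C^*$, by which we identify the
equivariant cohomology of $X_\infty$ with $H_\T[z]$. Put
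\[
s_{i,d}=\mathrm{ev}_{2*}\Big(\mathrm{ev}_1^*[X_0]\cap
[\overline{\cM}_{0,2}(\cE_i,\beta_i+d)]^{vir}\Big)\Big|_{X_\infty}\in H_\T[z].
\]

\begin{theorem}[{\cite[lemma 3.6, remark 3.12, theorem 3.14]{Iri17a}}, after
\cite{BMO}]\label{theo:shift}
Every section of $\cE_i$ has class $\beta_i+d$ with $d\in H_2(X,\Z)$ effective or
zero. Summing over all such $d$, we have
\[
\cS_{\ua_i}J_\T=x_i^{-1}M_\T\Big(\sum_dx^ds_{i,d}\Big).
\]
\end{theorem}

This is the intertwining formula for shift operators, applied to the class $1$,
with the Novikov variable absorbed into $x$ by the divisor equation. That formula
holds for every smooth projective variety with a torus action and involves no
mirror. It is virtual localization on $\cE_i$, where a fixed curve is a constant
section with trees attached in $X_0$ and $X_\infty$. We will not have to compute
any $s_{i,d}$ with $d\neq0$.

\begin{lemma}\label{lem:fields}
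There is a matrix $(s_{ij})$ of degree zero elements of $\C[[Q]]$, equal to the
identity at $Q=0$, such that
\[
\cS_{\ua_i}J_\T=z\,\xi_iJ_\T,\qquad
\xi_i=x_i^{-1}\sum_js_{ij}\,x_j\partial_{x_j}.
\]
\end{lemma}

\begin{proof}
We have $c_1(\cE_i)\cdot\beta_i=1$, so the moduli space has virtual dimension
$n+1+\rho(d)$, and $s_{i,d}$ has degree $1-\rho(d)$. Thus only classes with
$\rho(d)\leq1$ contribute.

For these, every stable map of class $\beta_i+d$ has its image in
$\bigcup_j\widehat D_j$. Indeed, its non-constant components are one section, of
class $\beta_i+d_0$, and curves in fibres, of classes $d_1,d_2,\ldots$. All
$\rho(d_\nu)$ are non-negative, hence at most one. If the $\nu$-th component were
not contained in $\bigcup_j\widehat D_j$, it would meet each $\widehat D_j$
non-negatively. Then $d_\nu$ would be a non-zero relation with non-negative
entries. As no $\ua_j$ is zero, this gives $\rho(d_\nu)\geq2$, a contradiction.

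Therefore $s_{i,d}$ vanishes on the open orbit of $X$. The restriction to that
orbit is the map $H_\T[z]\to\C[z]$, $u_j\mapsto0$, so $s_{i,d}$ lies in the ideal
$(u_1,\ldots,u_m)$. In view of its degree, it is zero unless $\rho(d)=0$, and then
it is a $\C$-linear combination of the $u_j$. Write
$\sum_dx^ds_{i,d}=\sum_js_{ij}u_j$. The formula follows from theorem
\ref{theo:shift} and \eqref{eq:dJ}.

It remains to see that $s_{i,0}=u_i$. The restriction of $s_{i,0}$ to $\sigma$ is
the constant term in $x$ of $x_i(e^{-\tau/z}\cS_{\ua_i}J_\T)_\sigma$. This series
is $Q^l$ times a power series in $Q$, where
$l_j=\delta_{ij}-\langle u_j(\sigma),\ua_i\rangle$. If $\ua_i\in\sigma$, then $l=0$
and the constant term is $\gamma_{-1}(u_i(\sigma))=u_i(\sigma)$. Otherwise
$l\neq0$, so $Q^l\in(Q)$ by \eqref{eq:nef}, and the constant term is
$0=u_i(\sigma)$.
\end{proof}

\begin{proposition}[Givental's theorem]\label{prop:IJ}
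There is an analytic coordinate change $Q=\kappa(q)$ of $(\C^r,0)$ such that
$J(\kappa(q))=I(q)$. Each $\kappa_a/q_a$ is a power series of degree zero with
constant term $1$.
\end{proposition}

\begin{proof}
Since the shift operators commute with vector fields, lemma \ref{lem:fields} gives
\begin{equation}\label{eq:iterate}
(z\xi_{i_1})\cdots(z\xi_{i_k})J_\T=\cS_{\ua_{i_1}+\ldots+\ua_{i_k}}J_\T.
\end{equation}
In particular $[\xi_i,\xi_j]$ kills $J_\T$. By \eqref{eq:dJ} and the invertibility
of $M_\T$, no non-zero vector field in $x$ does so. Hence the $\xi_i$ commute, and
the dual $1$-forms $\eta_i$ are closed. They have the shape
\[
\eta_i=\sum_dx_ix^d\,\eta_{i,d},\qquad\eta_{i,0}=d\log x_i,
\]
where $x^d=Q^d$ runs over the monomials of degree zero in $Q$, and $\eta_{i,d}$ is
a constant linear combination of the $d\log x_j$. Closedness says that
$d\log(x_ix^d)\wedge\eta_{i,d}=0$ for each $d$. The monomial $x_ix^d$ is not
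constant, as its exponent maps to $\ua_i\neq0$ in $N$. Hence
$\eta_{i,d}=c_{i,d}\,d\log(x_ix^d)$ with $c_{i,d}\in\C$ and $c_{i,0}=1$. In other
words,
\[
\eta_i=dw_i,\qquad\xi_i=\partial_{w_i},\qquad\text{where }\;
w_i=x_i\sum_dc_{i,d}Q^d.
\]
Put $q_a=\prod_iw_i^{m_{ia}}$. This is $Q_a$ times a power series in $Q$ of degree
zero with constant term $1$. Let $Q=\kappa(q)$ be the inverse formal coordinate
change.

For $l\in\LL$, formula \eqref{eq:iterate} gives
$(z\partial_w)^{l^+}J_\T=(z\partial_w)^{l^-}J_\T$. Multiply by $w^{l^+}$ and set
$\lambda=0$. As $J$ depends only on $q$, the operator $zw_i\partial_{w_i}$ acts on
it as $\theta_i$, and we get $\Box_lJ(\kappa(q))=0$. So $J(\kappa(q))=I(q)$ by
lemma \ref{lem:recursion}. The coefficient of $z^{-1}$ in $q^{-p/z}I$ is therefore
$\sum_ap_a\log(\kappa_a/q_a)$. This shows that $\kappa$ is the usual mirror map,
and that it converges by lemma \ref{lem:I}.
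\end{proof}

\subsection{Comparison of the connections}

A \emph{log-trTLEP$(n)$-structure} on $\Delta$ is a family of trivial bundles on
$\PP^1$ with a flat connection and a pairing. The connection has a pole of type
$1$ along $z=0$ and is logarithmic along $z=\infty$ and $Z$. The pairing is flat,
$(-1)^n$-symmetric and non-degenerate with values in $z^n\cO_{\PP^1\times\Delta}$
(see \cite{Rei}).

\begin{proposition}\label{prop:iso}
\begin{enumerate}
\item The matrices $K_a|_{t'=0}$ converge near $Q=0$.
\item The map $v_j\mapsto T_j$ is an isomorphism
$\phi:\widehat\cG\to(\id\times\kappa)^*\cF$ of bundles with connection on
$\PP^1\times\Delta$, and it is the only one with $\phi(\omega)=1$.
\item The normalized flat pairing $P$ on $\cG$ exists. It makes $\widehat\cG$ a
log-trTLEP$(n)$-structure and $\phi$ an isomorphism of such structures.
\end{enumerate}
\end{proposition}

\begin{proof}
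The formal series $\widetilde M=q^{-p/z}M(\kappa(q))$ is of the form
$\id+O(z^{-1})$ and satisfies
\[
(\vartheta_a+p_a)\circ\widetilde M=\widetilde M\circ(\vartheta_a+C'_a),\qquad
C'_a=\sum_{b=1}^r(q_a\partial_{q_a}\log\kappa_b)\,K_b(\kappa(q),0).
\]
By proposition \ref{prop:IJ}, $\widetilde M^{-1}\Pi(\omega)=1$. Applying the
operators $\vartheta_a+C'_a$, we see that $\widetilde M^{-1}\Pi$ maps $G$ into
$H[z][[q]]$. Thus $\widetilde M^{-1}Y_v$ has no negative powers of $z$. It is also
of the form $\id+O(z^{-1})$. Hence $\widetilde M=Y_v$ and $C'_a=C_a$.

The matrix $(q_a\partial_{q_a}\log\kappa_b)$ is convergent and invertible, so the
first point follows. Since $\kappa_b$ has degree $\rho_b$, we also have
$\sum_a\rho_aC_a=\sum_b\rho_bK_b(\kappa(q),0)$. So \eqref{eq:conn} is the pull-back
of the connection of $\cF$. The isomorphism $\phi$ is determined by $\phi(\omega)$
because $\omega$ generates $G$ over $R$. Finally, the pull-back by $\phi$ of the
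pairing of $\cF$ is flat and normalized, and it has the properties required in
the third point.
\end{proof}

\subsection{Logarithmic Frobenius structures}

The passage from the small to the big quantum product rests on one application of
the Cauchy-Kovalevskaya theorem.

\begin{lemma}\label{lem:CK}
Let $K_0,\ldots,K_{\mu-1}\in\End(H)[[Q,t']]$ be any solution of \eqref{eq:WDVV}.
Then it is determined by the restrictions of $K_1,\ldots,K_r$ to $t'=0$, and it
converges if these restrictions do.
\end{lemma}

\begin{proof}
Write $K=(K_1,\ldots,K_r)$, and fix an order of the factors in each monomial of
the $T_k$. The vectors $T_k(K)T_0$ are a basis of $H$ at $K=(p_1,\ldots,p_r)$. By
Cramer's rule, $T_j=\sum_kf_{jk}(K)\,T_k(K)T_0$, where the $f_{jk}$ are universal
rational functions of the entries of $K$, regular at that point. The matrices
$K_j$ and $F_j(K)=\sum_kf_{jk}(K)\,T_k(K)$ commute with $K_1,\ldots,K_r$ and agree
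on the cyclic vector $T_0$. Hence $K_j=F_j(K)$, and
\[
\frac{\partial K_a}{\partial t_j}
=Q_a\frac{\partial}{\partial Q_a}F_j(K_1,\ldots,K_r)\qquad(a=1,\ldots,r).
\]
For each coordinate $t_j$ in $t'$ this is an analytic system in
Cauchy-Kovalevskaya form. Its formal solution is determined by the values at
$t_j=0$, and converges if they do. Now add the variables in $t'$ one at a time.
\end{proof}

A Frobenius structure $(\circ,g,e,E)$ on the complement of a normal crossing
divisor in a manifold $\cM$ is \emph{logarithmic} if these four tensors extend to
the sheaf $\Theta_\cM(\log)$ of logarithmic vector fields and $g$ is
non-degenerate there. Its Levi-Civita connection $\nabla^g$ is then logarithmic,
by the Koszul formula. The pull-back of $\Theta_\cM(\log)$ to $\PP^1\times\cM$ is a
log-trTLEP$(n)$-structure, with connection and pairing
\begin{equation}\label{eq:structure}
\nabla^g+\frac1z\circ+\Big(\id-\nabla^gE-\frac1zE\circ\Big)\frac{dz}z
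\qquad\text{and}\qquad z^ng.
\end{equation}

\begin{definition}
An \emph{unfolding} of $(\widehat\cG,\nabla,P,\omega)$ consists of a Frobenius
structure on $\cM=(\Delta\times\C^{\mu-r},0)$, logarithmic along
$Z\times\C^{\mu-r}$, and an isomorphism $\Psi$ from $(\widehat\cG,\nabla,P)$ to the
restriction of \eqref{eq:structure} to $\Delta\times\{0\}$, such that
$\Psi(\omega)=e$.
\end{definition}

\begin{theorem}\label{theo:main}
Let $X$ be a smooth projective toric weak Fano variety.
\begin{enumerate}
\item The big quantum product converges and makes $V$ a germ of a Frobenius
manifold with a logarithmic pole along $Q_1\cdots Q_r=0$.
\item The structure $(\widehat\cG,\nabla,P,\omega)$ attached to the Landau-Ginzburg
model has an unfolding.
\item For every unfolding $(\cM,\Psi)$ there is a unique isomorphism
$\Mir:\cM\to V$ of germs of logarithmic Frobenius manifolds which restricts to
$\kappa$ on $\Delta\times\{0\}$ and satisfies $d\Mir\circ\Psi=\phi$. On the
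logarithmic tangent spaces at the origin it induces the identity of
$(H^*(X,\C),\cup)$.
\end{enumerate}
In particular, the unfolding is unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
\begin{enumerate}
\item This follows from proposition \ref{prop:iso} and lemma \ref{lem:CK}, since
the $\partial_j$ are a frame of $\Theta_V(\log)$.
\item The restriction of the structure \eqref{eq:structure} of $V$ to $t'=0$ is
$\cF$. Pull back the Frobenius structure of $V$ by $\kappa\times\id$, and use
$\phi$ to define $\Psi$.
\item By \eqref{eq:conn}, the vector fields $\Psi(v_j)$ are $\nabla^g$-flat along
$\Delta\times\{0\}$. Parallel transport in the directions of $\C^{\mu-r}$, in which
$\nabla^g$ has no pole, extends them to a flat frame of $\Theta_\cM(\log)$. As
$\nabla^g$ is torsion free, the dual logarithmic $1$-forms $\chi_j$ are closed. For
a logarithmic vector field $\xi$ on $\Delta$ we have
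\[
\xi=\xi\circ e=\Psi(z\nabla_\xi\omega),\qquad
\phi(z\nabla_\xi\omega)=\sum_{a=1}^r\xi(\log\kappa_a)\,T_a.
\]
So on $\Delta\times\{0\}$ the form $\chi_j$ restricts to $d\log\kappa_j$ if
$1\leq j\leq r$, and to zero otherwise. Let $h_j$ be the holomorphic function
obtained by integrating $\chi_j$ along the fibres $\{q\}\times\C^{\mu-r}$, starting
from $(q,0)$. Define $\Mir$ by
\[
Q_a=\kappa_a(q)\,e^{h_a}\quad(1\leq a\leq r),\qquad\qquad
t_j=h_j\quad\text{for the other }j.
\]
Then $\Mir^*dt_j=\chi_j$ for all $j$. Since the $\chi_j$ are a frame, the functions
$h_j$ with $j\notin\{1,\ldots,r\}$ are coordinates on $\{0\}\times\C^{\mu-r}$ near
the origin. Hence $\Mir$ is an isomorphism of germs. It respects the divisors,
restricts to $\kappa$, and satisfies $d\Mir\circ\Psi=\phi$.

Use $\Mir$ to transport the Frobenius structure of $\cM$ to $V$. We obtain two
Frobenius structures on $V$ with the same flat frame $(\partial_j)$. By
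proposition \ref{prop:iso} they have the same unit and the same structure
\eqref{eq:structure} along $t'=0$. So $g$, $e$, $\nabla^gE$, $E=E\circ e$ and the
multiplications by $\partial_1,\ldots,\partial_r$ agree along $t'=0$. On a
Frobenius manifold $g$, $e$ and $\nabla^gE$ are flat. These therefore agree
everywhere, and then so does $E$. The matrices of both products satisfy
\eqref{eq:WDVV}, by the axioms of a Frobenius manifold, so they agree by lemma
\ref{lem:CK}.

Any other isomorphism with the stated properties pulls $dt_j$ back to a flat form
which has the same values as $\chi_j$ at the points of $\Delta\times\{0\}$, hence
to $\chi_j$. As it restricts to $\kappa$, it is given by the same formulas.
Finally, $\phi$ is the identity of $H$ at the origin because the frame $(v_j)$ is
normalized.\qedhere
\end{enumerate}
\end{proof}

\noindent\textbf{Remark:} The B-side of \cite{RS} is obtained from the module of
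definition \ref{def:G} by choosing an extension to $z=\infty$ as in proposition
\ref{prop:Birkhoff}, 2., a normalized flat pairing, and an unfolding with respect
to the class of $1$. By propositions \ref{prop:Birkhoff} and \ref{prop:pairing},
the extension and the pairing are $\widehat\cG$ and $P$, however they are
constructed. The isomorphism of \cite[proposition 4.10]{RS} sends $\omega$ to $1$,
so it is $\phi$. Hence theorem \ref{theo:main}, 3.\ is exactly
\cite[theorem 4.11]{RS}.

\end{document}
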